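\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hlim}{\mathrm{H}_{\mathrm{lim}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mt}{\mathfrak{t}}

\begin{document}
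\title{Motivic Decomposition of Nonrigid Calabi--Yau Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor-product decomposition of the cohomology of a smooth projective family over a product is induced by an algebraic correspondence with a product family. This answers a question of Sun, Yu and Zuo. For a Calabi--Yau family which degenerates in both directions, the product can be formed from two families of lower dimension and one constant variety. The transcendental Andr\'e motive of every fiber is then generated by varieties of lower dimension alone. For threefolds, the two families consist of curves, K3 surfaces or abelian surfaces, and the transcendental motive is abelian. We also show that a family of Calabi--Yau threefolds with a boundary point at infinite distance has at most $19$ moduli, and that this bound is sharp.
\end{abstract}

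\subjclass[2010]{14D07, 14C30, 14J32}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the fibers of nonrigid families. By the theorems of Parshin and Arakelov, a non-isotrivial family of curves over a fixed base $S$ has no deformations. In higher dimension a family over $S$ may extend to a product $S\times B$, and a theorem of Deligne then splits its variation of Hodge structures (VHS) into exterior tensor products. In the standard examples this splitting has a geometric cause: the fibers are built from two varieties, one moving with $S$ and the other with $B$. Our goal is to find such varieties for an arbitrary nonrigid family.

\subsection*{The decomposition theorems}
Sun, Yu and Zuo posed the following problem, which they call motivic decomposition.

\begin{ques}[{\cite[Question~1.4]{SYZ}}]\label{question}
Let $f\colon\calX\to S\times B$ be a family of polarized manifolds over a product of curves. Assume local Torelli, non-isotriviality in both directions, and nontrivial monodromy at the boundary. After finite base changes, is there a correspondence between $f$ and a product family $(g,h)\colon\calY_1\times\calY_2\to S\times B$ which realizes the factors $\VV_1\boxtimes\VV_2$ of the middle cohomology of $f$ as factors of $R^\bullet g_*\CC\boxtimes R^\bullet h_*\CC$?
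\end{ques}

The answer is yes. Neither the three assumptions nor the base changes are needed, and $S$ and $B$ may have any dimension.

\begin{thm}\label{thm:general}
Let $f\colon\calX\to S\times B$ be a smooth projective family, and fix a point $(s_0,b_0)$. There is a smooth projective variety $W$ such that the families
\[
g\colon\calY_1=\calX|_{S\times\{b_0\}}\to S,\qquad
h\colon\calY_2=\calX|_{\{s_0\}\times B}\times W\to B
\]
admit an algebraic correspondence $\Gamma$ from $\calY_1\times\calY_2$ to $\calX$ over $S\times B$ with the following property. For every irreducible sub-VHS $\VV\subset R^if_*\CC$, there are irreducible sub-VHS $\VV_1\subset R^\bullet g_*\CC$ and $\VV_2\subset R^\bullet h_*\CC$ such that
\[
\Gamma_*\colon\VV_1\boxtimes\VV_2\longrightarrow\VV
\]
is an isomorphism of VHS, up to a Tate twist.
\end{thm}

The factors in Theorem~\ref{thm:general} are large, whereas those in the examples have lower dimension than the fibers. For Calabi--Yau families we find factors of lower dimension in the boundary.

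Let $S,B$ be curves with smooth completions $\overline S,\overline B$, and let the fibers $X_{s,b}$ be Calabi--Yau $n$-folds. Write $\VV_0\simeq\VV_1\boxtimes\VV_2$ for the irreducible sub-VHS of $R^nf_*\CC$ containing the line $F^n$. For $p\in\overline S$, let $N$ be the logarithm of the unipotent part of the monodromy around $\{p\}\times B$, and put
\[
k(p)=\max\{k\mid N^kF^n\Hlim^n\neq0\}.
\]
By \cite{Wan97}, $k(p)\geq1$ if and only if $p$ is at infinite Weil--Petersson distance.

\begin{defn}\label{defn:degenerates}
We say that $\VV_0$ \textbf{degenerates} at $p\in\overline S\setminus S$ if one of the following holds.
\begin{enumerate}
\item The monodromy of $\VV_0$ around $\{p\}\times B$ has infinite order.
\item For a dense open subset $B^\circ\subset B$, the family extends to a flat projective morphism over $(S\cup\{p\})\times B^\circ$ whose fibers $X_{p,b}$ have canonical singularities and trivial canonical sheaf. Moreover, for general $b$, the image of $\rH^n(X_{p,b})\to\Hlim^n$ does not contain $\Hlim(\VV_0)$.
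\end{enumerate}
The same definitions apply to points $q\in\overline B$.
\end{defn}

The last requirement in (2) says that $\VV_0$ has vanishing cycles. Given the extension, it holds whenever the local monodromy of $\VV_0$ is nontrivial. The definition leaves out monodromy which comes only from an automorphism of a smooth limit.

\begin{thm}\label{thm:lower}
Suppose that $\VV_0$ degenerates at $p\in\overline S$ and at $q\in\overline B$. Then there are families $\calZ_1\to S'$ and $\calZ_2\to B'$ of relative dimension at most $n-1$, over covers of $S$ and $B$, whose cohomology contains $\VV_1$ and $\VV_2$ respectively. There are also a smooth projective variety $W$, a class $\xi\in\rH^\bullet(W,\CC)$, and an algebraic correspondence $\Gamma$ from $\calZ_1\times\calZ_2\times W$ to $\calX$ over $S'\times B'$ such that
\[
\Gamma_*\colon(\VV_1\boxtimes\VV_2)\otimes\xi\xrightarrow{\ \sim\ }\VV_0 .
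\]
If $k(p)\geq1$, the fibers of $\calZ_2$ are birationally Calabi--Yau of dimension $n-k(p)$. If the monodromy of $\VV_0$ at $p$ has finite order, they have dimension at most $n-2$. The same holds for $q$ and $\calZ_1$.
\end{thm}

The constant variety $W$ can be eliminated in Andr\'e's category of motives. For a smooth projective $m$-fold $Z$ with $h^{m,0}=1$, the \textbf{transcendental motive} $\mt(Z)$ is the unique simple summand of $\mh^m(Z)$ whose realization contains $\rH^{m,0}(Z)$.

\begin{thm}\label{thm:motive}
Let $f$ be a family of Calabi--Yau $n$-folds over $S\times B$, and let $p\in\overline S$, $q\in\overline B$. The following hold for every $(s,b)\in S\times B$.
\begin{enumerate}
\item If $\VV_0$ degenerates at $p$ and $q$, then $\mt(X_{s,b})$ lies in the Tannakian category generated by varieties of dimension at most $n-1$.
\item There are birationally Calabi--Yau varieties $Z_1,Z_2,Z_0$ of dimensions $n-k(q)$, $n-k(p)$ and $n-k(p)-k(q)$ such that $\mt(X_{s,b})$ is a direct summand of
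\[
\mt(Z_1)\otimes\mt(Z_2)\otimes\mt(Z_0)^\vee .
\]
Here $Z_1$ depends only on $s$, $Z_2$ depends only on $b$, and $Z_0$ is fixed.
\end{enumerate}
\end{thm}

In dimension three all the factors are of known type.

\begin{cor}\label{cor:threefolds}
In Theorem~\ref{thm:lower}, assume that $n=3$ and that $f$ is non-isotrivial in both directions. Then the fibers of $\calZ_1$ and $\calZ_2$ are curves, or are birational to K3 or abelian surfaces. For every $(s,b)$, the motive $\mt(X_{s,b})$ is abelian. In particular, the Hodge classes in its tensor powers are absolute Hodge. If $k(p),k(q)\geq1$, it satisfies the Mumford--Tate conjecture.
\end{cor}

The construction of $\calZ_2$ uses only one boundary point, and it bounds the extent to which rigidity can fail.

\begin{cor}\label{cor:moduli}
Consider a family of Calabi--Yau $n$-folds, $n\geq3$, over a curve $S$, and a point $p\in\overline S$. Suppose that the family extends over $S\times B$, where $B$ is smooth of any dimension, and that the Kodaira--Spencer map in the $B$ direction is injective at some point. Then
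\[
\dim B\leq
\begin{cases}
0,&k(p)=n,\\
1,&k(p)=n-1,\\
19,&k(p)=n-2.
\end{cases}
\]
For $n=3$ these cases cover all boundary points at infinite distance, and the bounds are sharp.
\end{cor}

All these results are unconditional. We do not prove that $\Gamma_*$ has an algebraic right inverse, nor that the fibers are rationally dominated by products. The morphisms in Theorem~\ref{thm:motive} are motivated cycles; they are algebraic if the Lefschetz standard conjecture holds.

\subsection*{Previous works}
Nonrigid families of abelian varieties go back to Faltings \cite{Fal83}, and those of K3 surfaces were classified by Saito and Zucker \cite{SZ91}. Viehweg and Zuo \cite{VZ05,VZ06} constructed nonrigid families of quintics and listed the possible Hodge numbers of $\VV_1$ and $\VV_2$ for Calabi--Yau threefolds. The expectation that nonrigid families come from products is formulated in \cite[\S7.3]{Zuo22}. The position of these families in moduli spaces is studied in \cite{CHSZ,HSYZ}.

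Zhang \cite{Zha04} proved rigidity in the presence of maximal unipotent monodromy, which is the first case of Corollary~\ref{cor:moduli}. Sun, Yu and Zuo \cite{SYZ} proved rigidity for isolated boundary singularities with concentrated spectrum. Their proof rests on the fact that the vanishing cohomology retains the whole factor $\VV_2$. That observation is the starting point of Section~\ref{sec:boundary}.

We use the global invariant cycle theorem in the way Andr\'e does in his deformation principle \cite{And96a}. Comparing two families through a constant motive is familiar from the work of Andr\'e \cite{And96b} and Moonen \cite{Moo17} in weight two. Lemmas~\ref{lem:mmp} and~\ref{lem:source} are essentially known; see \cite{Fuj11,Kol13,KLSV18} and, for the relation between sources and limiting Hodge structures, \cite[Theorem~6.31]{BFMT}. We include their proofs in the form we need.

\subsection*{Methods}
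Suppose that two families have a local system in common. The resulting flat homomorphism is an invariant class on their fiber product, so it extends to a compactification $W$ of the total space. This class is not known to be algebraic, but the map which evaluates all such classes at once is algebraic. Taking $W$ as an additional factor gives Theorem~\ref{thm:general}.

It remains to find small families containing $\VV_1$ and $\VV_2$. The weight spectral sequence at $p$ locates $\VV_2$ in the special fiber, and the minimal model program shows that it lies on a smaller stratum or on a uniruled component. Finally, the relevant summand of $\mh(W)$ is constant, so it can be computed at the boundary. A theorem of T.~Saito on correspondences between semistable models expresses it through the same strata.

\subsection*{Organization of the Paper}
Section~\ref{sec:corr} constructs the correspondence and proves Theorem~\ref{thm:general}. Section~\ref{sec:boundary} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:motive} proves Theorem~\ref{thm:motive}. Section~\ref{sec:three} treats threefolds and gives examples. Corollary~\ref{cor:moduli} is proved in Section~\ref{sec:zhang}.

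\subsection*{Notations and Conventions}
The ground field is $\CC$. A \emph{family} is a smooth projective morphism with connected fibers over a smooth connected quasiprojective base. A \emph{cover} of a base is a connected finite \'etale cover of a dense open subset; pullbacks to covers are not shown in the notation. All VHS are polarized.

A Calabi--Yau manifold is a smooth connected projective variety whose canonical bundle is trivial. A smooth projective variety is \emph{birationally Calabi--Yau} if it is birational to a projective variety with canonical singularities and trivial canonical sheaf. It then has geometric genus one and is not uniruled. In dimension at most two it is a point, an elliptic curve, or a surface birational to a K3 or abelian surface.

Motives are those of Andr\'e \cite{And96a}, with rational coefficients. They form a semisimple Tannakian category with an exact and faithful Hodge realization. Tannakian subcategories are assumed to be full, to contain the Tate motives, and to be closed under direct summands. The \emph{abelian} motives form the subcategory generated by abelian varieties. It contains the motives of curves and, by \cite[Th\'eor\`eme~7.1]{And96a}, of K3 surfaces.

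\section{Invariant cycles and product correspondences}\label{sec:corr}
We recall two results from \cite[\S1]{Del87}. First, a complex VHS on a quasiprojective base is a direct sum
\begin{equation}\label{eq:deligne}
\bigoplus_j\mathbb U_j\otimes M_j,
\end{equation}
where the $M_j$ are constant Hodge structures and the $\mathbb U_j$ are VHS with irreducible, pairwise nonisomorphic local systems. We call the $\mathbb U_j$ its \emph{factors}. Second, the flat homomorphisms between two VHS form a Hodge structure. We call a class or a homomorphism \emph{homogeneous} if it has a single Hodge type. By Schur's lemma, every isomorphism of local systems between irreducible VHS is homogeneous.

\subsection{The evaluation correspondence}
\begin{prop}\label{prop:corr}
Let $f\colon\calX\to T$ and $g\colon\calY\to T$ be families, with $g$ of relative dimension $m$. Let $W$ be a smooth projective compactification of $\calX\times_T\calY$. There is an algebraic correspondence $\Gamma$ from $\calY\times W$ to $\calX$ over $T$ such that every morphism of local systems $u\colon R^jg_*\CC\to R^if_*\CC$ has the form
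\[
u=\Gamma_\xi:=\Gamma_*(\,\cdot\otimes\xi),\qquad \xi\in\rH^{i-j+2m}(W,\CC).
\]
If $u$ is homogeneous, then $\xi$ can be chosen homogeneous.
\end{prop}

\begin{proof}
Let $\Gamma\subset(\calX\times_T\calY)\times W$ be the graph of the inclusion into $W$. It is closed, and smooth and projective over $T$. For $t\in T$ its action is
\[
\Gamma_*(\alpha\otimes\xi)=\mathrm{pr}_{X*}\bigl(\mathrm{pr}_Y^*\alpha\cup\xi|_{X_t\times Y_t}\bigr).
\]
By the K\"unneth formula and Poincar\'e duality, there is a unique class
\[
c_t\in\rH^i(X_t,\CC)\otimes\rH^{2m-j}(Y_t,\CC)
\]
such that $u_t(\alpha)=\mathrm{pr}_{X*}(\mathrm{pr}_Y^*\alpha\cup c_t)$ for all $\alpha\in\rH^j(Y_t,\CC)$. Since $u$ is flat, the $c_t$ form a flat section. The global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del71} states that every flat section of the cohomology of a smooth projective family is the restriction of a class on a smooth compactification of its total space. Hence $c_t=\xi|_{X_t\times Y_t}$ for some $\xi$ and all $t$.

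The map $\xi\mapsto\Gamma_\xi$ is a morphism of Hodge structures up to a Tate twist. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\calY_2'=\calX|_{\{s_0\}\times B}$. Apply Proposition~\ref{prop:corr} over $T=S\times B$ to $\calX$ and $\calY=\calY_1\times\calY_2'$. This defines $W$ and $\Gamma$.

An irreducible complex representation of $\pi_1(S)\times\pi_1(B)$ is an exterior tensor product, so $\VV\simeq\VV_1\boxtimes\VV_2'$ as local systems. Restriction to $S\times\{b_0\}$ shows that $\VV_1$ is a factor of the cohomology of $\calY_1$ in degree $i$. In the same way, $\VV_2'$ is a factor of the cohomology of $\calY_2'$. By \eqref{eq:deligne}, we may realize both as direct summands of these VHS.

Let $u$ be the projection from the cohomology of $\calY$ in degree $2i$ onto $\VV_1\boxtimes\VV_2'$, followed by an isomorphism with $\VV$. It is flat and homogeneous, so $u=\Gamma_\xi$ with $\xi$ homogeneous. Then $\VV_2=\VV_2'\otimes\xi$ is the required sub-VHS of $R^\bullet h_*\CC$.
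\end{proof}

\subsection{The local system generated by the top form}
Let $\mathbb H$ be a VHS whose highest Hodge bundle is a line, which we call the \emph{top line}. Denote by $\TT(\mathbb H)$ the smallest complex local subsystem containing this line at every point. For a family $\calY$ of geometric genus one, $\TT(\calY)$ refers to its middle cohomology. The following lemma is standard; compare \cite[Lemma~2.3]{HSYZ}.

\begin{lem}\label{lem:top}
The local system $\TT(\mathbb H)$ is irreducible and is a direct summand of the VHS $\mathbb H$. It is spanned by the parallel transports of the top lines over any small open ball. In particular, its formation commutes with covers.
\end{lem}

\begin{proof}
In \eqref{eq:deligne}, the top line is $\mathbb U_j^{\rm top}\otimes M_j^{\rm top}$ for a single $j$, and both factors have rank one. Hence $\TT(\mathbb H)=\mathbb U_j\otimes M_j^{\rm top}$. A flat linear form which kills the top line over a ball kills it on the whole universal cover, by analytic continuation. This proves the remaining assertions.
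\end{proof}

For a Calabi--Yau family over $S\times B$ we have $\VV_0=\TT(\calX)\simeq\VV_1\boxtimes\VV_2$. The highest Hodge bundles of $\VV_1$ and $\VV_2$ are lines, so by Lemma~\ref{lem:top} both local systems stay irreducible on covers. Write $\calX_b=\calX|_{S\times\{b\}}$, and let $\ell_b\subset\VV_{2,b}$ be the top line. Then
\begin{equation}\label{eq:slice}
\TT(\calX_b)=\VV_1\otimes\ell_b .
\end{equation}

\section{Limiting MHS and factors of lower dimension}\label{sec:boundary}
\subsection{Semistable models and sources}
Let $\pi\colon\calY\to C$ be a projective morphism of relative dimension $m$ to a smooth curve, with connected fibers. Assume that it is semistable at $0\in C$: the total space is smooth, and $Y=\pi^{-1}(0)$ is a reduced simple normal crossing divisor. Let $Y^{(r)}$ be the disjoint union of the intersections of $r+1$ components of $Y$. Its connected components are the \emph{strata} of dimension $m-r$. The weight spectral sequence
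\begin{equation}\label{eq:weight}
E_1^{-r,i+r}=\bigoplus_{j\geq\max(0,-r)}\rH^{i-r-2j}\bigl(Y^{(r+2j)}\bigr)(-r-j)
\ \Longrightarrow\ \Hlim^i
\end{equation}
has $E_2^{-r,i+r}=\Gr^W_{i+r}\Hlim^i$, see \cite[Chapter~11]{PS08}. The differential $d_1$ consists of restriction and Gysin maps. Therefore
\[
\Psi^i(\calY)=\bigoplus_rE_2^{-r,i+r}
\]
is a motive with realization $\Gr^W\Hlim^i$, and it lies in the Tannakian category generated by the strata.

In the next two lemmas the general fiber is birationally Calabi--Yau. We shrink $C$ so that $\pi$ is smooth away from $0$, the sheaf $\omega_C$ is trivial, and $\pi_*\omega_{\calY/C}$ has a generator $\Omega$. For a local parameter $t$ at $0$ and a stratum $Z$, let $\operatorname{Res}_Z\Omega$ be the Poincar\'e residue of $\Omega\wedge dt/t$ along $Z$.

\begin{lem}\label{lem:mmp}
\begin{enumerate}
\item If $\operatorname{Res}_Z\Omega$ is nonzero and holomorphic on $Z$, then $Z$ is birationally Calabi--Yau.
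\item At most one component of $Y$ is not uniruled, and such a component is birationally Calabi--Yau.
\end{enumerate}
\end{lem}

\begin{proof}
The general fiber has a good minimal model. By \cite[Theorem~2.12 and Corollary~2.9]{HX13}, a minimal model program with scaling over $C$ ends with a good minimal model $\calY'$. This is also a program for $K_\calY+Y$, so $(\calY',Y')$ is dlt, where $Y'$ is the new special fiber. The fibers have Kodaira dimension zero, so $K_{\calY'}$ is $\QQ$-linearly trivial over $C$.

Let $D\geq0$ be the divisor of $\Omega$. Its transform $D'\sim K_{\calY'}$ is effective and numerically trivial over $C$. As the fibers are reduced, $D'$ is a sum of fibers. Since $\Omega$ generates the direct image of $\omega_{\calY'/C}$, we get $D'=0$. Each step of the program contracts only curves which are negative on the transform of $D$. Hence $\calY\dashrightarrow\calY'$ is an open embedding on $\calY\setminus D$.

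(1) The residue is nonzero, so $Z\not\subset D$, and the transform $Z'$ of $Z$ is a log canonical center of $(\calY',Y')$. By adjunction \cite[4.16--4.19]{Kol13}, $Z'$ is normal, and the divisor of $\operatorname{Res}_Z\Omega$ on $Z'$ is $-\Delta$, where $\Delta\geq0$ is the different. A holomorphic top form on $Z$ has no pole on any normal birational model. Thus $\Delta=0$, the residue trivializes $\omega_{Z'}$, and $Z'$ has canonical singularities.

(2) The components contracted by the program are uniruled. If $Y'$ is reducible, each of its components meets another one. Each then has $K+\Delta\sim_\QQ0$ with $\Delta>0$, and is uniruled. If $Y'$ is irreducible, it is klt with trivial canonical sheaf, and therefore has canonical singularities.
\end{proof}

Let $k$ be the largest integer with $N^kF^m\Hlim^m\neq0$. Equivalently, the line $F^m$ has Hodge--Deligne type $(m,k)$. Let $K\subset E_1^{-k,m+k}$ be the kernel of $d_1$.

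\begin{lem}\label{lem:source}
The space $F^mK$ is a line, and it maps isomorphically onto $F^m\Gr^W\Hlim^m$. It has nonzero projection to $\rH^{m-k}(Z)(-k)$ for some component $Z$ of $Y^{(k)}$. Every such $Z$ is birationally Calabi--Yau, and $\mt(Z)(-k)$ is isomorphic to the unique simple summand of $\Psi^m(\calY)$ with $F^m\neq0$.
\end{lem}

Following Koll\'ar, we call such a stratum $Z$ a \emph{source}.

\begin{proof}
Formula \eqref{eq:weight} gives $F^mE_1^{-k-1,m+k}=0$ and $F^mE_1^{-k,m+k}=\rH^0(Y^{(k)},\omega_{Y^{(k)}})$. The first two assertions follow. In Steenbrink's complex, $F^m$ is the sheaf $\omega_Y$, filtered by the number of poles. So $F^mK$ is spanned by the residues of $\Omega$ along the components of $Y^{(k)}$, and Lemma~\ref{lem:mmp}(1) applies to $Z$.

The motive $K$ has a unique simple summand with $F^m\neq0$. Its maps to $\Psi^m(\calY)$ and to $\mh^{m-k}(Z)(-k)$ are nonzero on $F^m$, hence injective. This proves the last assertion.
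\end{proof}

\subsection{The second factor at the boundary}
Let $f\colon\calX\to S\times B$ be a family of Calabi--Yau $n$-folds. In this subsection $S$ is a curve, $p\in\overline S$, and $B$ has any dimension.

Choose a pointed curve $(C,0)\to(\overline S,p)$ with sufficiently divisible ramification index. Apply semistable reduction \cite{KKMS} over the algebraic closure of $\CC(B)$, and spread out. We obtain a cover $B'$ and semistable models of the $\calX_b$ at $0$, for $b\in B'$, whose strata form families over $B'$. The models can be chosen to dominate any given projective model. We replace $B'$ by a further cover whenever necessary.

Now \eqref{eq:weight} is a spectral sequence of VHS on $B'$. Put $A=\Hlim(\VV_1)$. As a local system on $B'$, and as a mixed Hodge structure at each point,
\begin{equation}\label{eq:limit}
\Hlim(\VV_0)=A\otimes\VV_2,
\end{equation}
and $N$ acts on the first factor. By \eqref{eq:slice}, the limit of $\TT(\calX_b)$ is $A\otimes\ell_b$. In particular, $k(p)$ does not depend on $b$.

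\begin{prop}\label{prop:source}
There is a family $\calZ\to B'$ of sources, of relative dimension $n-k(p)$, with $\TT(\calZ)\simeq\VV_2$.
\end{prop}

\begin{proof}
Put $k=k(p)$. The kernels $K$ form a VHS on $B'$ with top line $F^nK$. By Lemmas~\ref{lem:top} and~\ref{lem:source}, $\TT(K)$ is irreducible and maps isomorphically onto $\TT(\Gr^W_{n+k}\Hlim^n)$. By \eqref{eq:limit}, the top line of $\Gr^W_{n+k}\Hlim^n$ is $a\otimes\ell_b$, with $a\in\Gr^WA$ independent of $b$. Hence $\TT(K)\simeq a\otimes\VV_2$.

Choose a family of strata $\calZ$ which is a source at one point of $B'$. The projection of $\TT(K)$ to its middle cohomology is a nonzero morphism of VHS, and so is injective. Thus every fiber of $\calZ$ is a source, and the image is $\TT(\calZ)$.
\end{proof}

Let $\calC_{n-1}$ be the Tannakian category generated by varieties of dimension at most $n-1$.

\begin{prop}\label{prop:boundary}
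Suppose that $\VV_0$ degenerates at $p$.
\begin{enumerate}
\item The local system $\VV_2$ is a factor of the cohomology of a family $\calZ\to B'$ of relative dimension at most $n-1$.
\item For $b\in B'$, there is a morphism of motives $\rho\colon\Psi^n(\calX_b)\to M$, with $M\in\calC_{n-1}$, which is nonzero on $\Gr^W(A\otimes\ell_b)$.
\end{enumerate}
If $k(p)\geq1$, one can take for $\calZ$ a family of sources, and $M=\mt(Z_b)(-k(p))$. If the monodromy of $\VV_0$ at $p$ has finite order, one can replace $n-1$ by $n-2$ in both assertions.
\end{prop}

\begin{proof}
\emph{Case 1: $k(p)\geq1$.} Use Proposition~\ref{prop:source}, and let $\rho$ be the projection onto the summand $\mt(Z_b)(-k(p))$ of Lemma~\ref{lem:source}.

\emph{Case 2: $k(p)=0$ and $N\neq0$ on $A$.} Then $\Gr^W_{n+r}(A\otimes\ell_b)\neq0$ for some $r\geq1$. By \eqref{eq:limit}, $\VV_2$ is a factor of $E_2^{-r,n+r}$. This term involves only strata of dimension at most $n-r$. As $\VV_2$ is irreducible, it is a factor of the cohomology of one of them. Let $\rho$ be the projection onto $E_2^{-r,n+r}$.

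\emph{Case 3: $N=0$ on $A$.} The monodromy of $\VV_0$ has finite order, so Definition~\ref{defn:degenerates}(2) holds. We first work over the algebraic closure of $\CC(B)$. Let $X_0$ be the special fiber of the given extension. Choose the semistable model to dominate the base change of this extension, and let $Y$ be its special fiber.

The map $Y\to X_0$ is an isomorphism over a dense open subset $U$. Put $E=Y\setminus U$. Since $X_0$ is not uniruled, Lemma~\ref{lem:mmp}(2) shows that all $n$-dimensional components of $E$ are uniruled. Each of them is dominated by an iterated blow-up of $\PP^1\times D$ along smooth centers, where $D$ is smooth projective of dimension $n-1$. Resolve the other components of $E$. The disjoint union of all these varieties is a smooth projective $\widetilde E$ which surjects onto $E$.

We claim that $\mh^n(\widetilde E)$ embeds in a sum of Tate twists of motives of varieties of dimension at most $n-2$; compare the treatment of uniruled varieties in \cite[\S2]{Ara06}. The centers of the blow-ups have dimension at most $n-2$. By the blow-up formula, it therefore suffices to treat $\mh^n(D)$ and $\mh^{n-2}(D)$ when $\dim D=n-1$. The hard Lefschetz theorem gives $\mh^n(D)\simeq\mh^{n-2}(D)(-1)$. By the weak Lefschetz theorem, $\mh^{n-2}(D)$ embeds in the motive of a smooth hyperplane section. This proves the claim.

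Spread all these data out over $B'$, so that the cohomology groups below form local systems. Let $I\subset\Hlim^n$ be the image of $\rH^n(X_0)$, and put
\[
P=\Gr^W_n\rH^n(Y)=\ker\bigl(\rH^n(Y^{(0)})\to\rH^n(Y^{(1)})\bigr),\qquad
P_0=\ker\bigl(P\to\rH^n(\widetilde E)\bigr).
\]
At each $b$ both are motives. The specialization map $sp\colon P\to\Gr^W_n\Hlim^n$ is a morphism of motives, because it is induced by the inclusion $P\subset E_1^{0,n}$. Hence
\[
M=sp(P)/sp(P_0)
\]
is a subquotient of $\rH^n(\widetilde E)$, both as a motive and as a local system.

The map $\Gr^W_n\rH^n(E)\to\rH^n(\widetilde E)$ is injective \cite[Proposition~8.2.5]{Del74}. So the exact sequence
\[
\rH^n_c(U)\longrightarrow\rH^n(Y)\longrightarrow\rH^n(E)
\]
shows that $P_0$ is the image of $\Gr^W_n\rH^n_c(U)$. The first arrow factors through $\rH^n(X_0)$. Therefore
\begin{equation}\label{eq:P0}
sp(P_0)\subset\Gr^W_nI .
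\end{equation}

Since $N=0$ on $A$, the structure $A\otimes\VV_2$ is pure of weight $n$. By the local invariant cycle theorem it lies in the image of $\rH^n(Y)$, and hence it maps to $M$. The intersection $I\cap(A\otimes\VV_2)$ is a local subsystem, so it equals $A'\otimes\VV_2$ for a subspace $A'\subset A$. By hypothesis $A'\neq A$. Thus $A\otimes\ell_b\to\Hlim^n/I$ is nonzero, and by strictness it is nonzero on $\Gr^W_n$. In view of \eqref{eq:P0}, the map $A\otimes\ell_b\to M$ is nonzero.

It follows that $\VV_2$ is a factor of $M$, and the claim gives (1). For (2), take for $\rho$ a retraction of $\Psi^n(\calX_b)$ onto $sp(P)$, followed by the quotient map to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Proposition~\ref{prop:boundary} at $p$ gives $\calZ_2\to B'$. The same proposition at $q$ gives $\calZ_1\to S'$. The cohomology of $\calZ_1\times\calZ_2$ has a direct summand $\VV_1\boxtimes\VV_2\simeq\VV_0$. Apply Proposition~\ref{prop:corr} over $S'\times B'$ to the projection onto this summand, followed by the isomorphism with $\VV_0$.
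\end{proof}

\begin{rmk}
The argument of Case~2 needs only $N\neq0$, and does not use the Calabi--Yau condition. Take any family of $n$-folds, and an irreducible factor of $R^nf_*\CC$ with infinite local monodromy at both $p$ and $q$. On suitable covers, each of its irreducible summands is then realized as in Theorem~\ref{thm:lower}, with $\calZ_1$ and $\calZ_2$ of relative dimension at most $n-1$.
\end{rmk}

\section{The motivic version}\label{sec:motive}
We now identify the part of $\mh(W)$ which enters the correspondence. The tool is the following result.

\begin{thm}[{T.~Saito \cite[Proposition~2.20]{Sai03}}]\label{thm:saito}
Consider two projective semistable models over the same pointed curve, and an algebraic correspondence $\Gamma$ between their generic fibers. The action of $\Gamma$ on limiting cohomology is the abutment of a morphism of weight spectral sequences. On the $E_1$ terms, this morphism is given by algebraic correspondences between the strata.
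\end{thm}

Saito works with $\ell$-adic cohomology. By comparison with Betti cohomology, $\Gr^W\Gamma_*$ is the realization of a morphism between the motives $\Psi$. This consequence is all that we use.

\begin{prop}\label{prop:constant}
Let $\calX\to S$ be a family of Calabi--Yau $n$-folds over a curve. Let $\calY\to S'$ be a family over a cover, whose cohomology in degree $i$ has $\TT(\calX)$ as a factor. There is a simple motive $\Theta$ with the following properties. Let $x$ be any point of the smooth completion $\overline{S'}$. Choose semistable models of both families at $x$ over a common base change, and write $\Psi_x$ for the resulting motives.
\begin{enumerate}
\item If $\rho\colon\Psi^n_x(\calX)\to M$ is nonzero on $\Gr^W\Hlim(\TT(\calX))$, there is a nonzero morphism
\[
\Theta\otimes\Psi^i_x(\calY)\longrightarrow M.
\]
\item Suppose that the fibers of $\calY$ are birationally Calabi--Yau of dimension $i$, and that $\TT(\calY)\simeq\TT(\calX)$. Then sources $Z_\calY$ and $Z_\calX$ at $x$ satisfy $i-\dim Z_\calY=n-\dim Z_\calX$, and there is a nonzero morphism
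\[
\Theta\otimes\mt(Z_\calY)\longrightarrow\mt(Z_\calX).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ be the relative dimension of $\calY$. Choose a flat homogeneous map $u$ from the cohomology of $\calY$ in degree $i$ onto $\TT(\calX)$. At one point of $S'$, choose a homogeneous class $\alpha$ such that $u(\alpha)$ spans $\rH^{n,0}$. In the situation of (2), take for $u$ the projection onto $\TT(\calY)$ followed by the isomorphism, and take $\alpha$ in the top line.

By Proposition~\ref{prop:corr}, $u=\Gamma_\xi$ with $\xi$ homogeneous. Decompose
\[
\mh^{n-i+2m}(W)(m)=\bigoplus_j\Theta_j
\]
into simple motives, and write $\xi=\sum_j\xi_j$ accordingly. All $\xi_j$ have the Hodge type of $\xi$, so all $\Gamma_{\xi_j}(\alpha)$ lie in $\rH^{n,0}$. Fix $j$ for which this class is nonzero, and put $\Theta=\Theta_j$ and $v=\Gamma_{\xi_j}$.

The image of $v$ is a sub-VHS with nonzero $(n,0)$-part, so it contains $\TT(\calX)$. By semisimplicity, $v$ is the direct sum of an isomorphism and a zero map. Hence, in the limit at $x$, the image of $\Gr^Wv$ contains $\Gr^W\Hlim(\TT(\calX))$.

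The product of $W$ with the semistable model of $\calY$ is semistable. Its weight spectral sequence is the tensor product of $\rH^\bullet(W)$ with that of $\calY$. Theorem~\ref{thm:saito}, applied to $\Gamma$, therefore gives a morphism of motives
\[
\gamma\colon\Theta\otimes\Psi^i_x(\calY)\longrightarrow\Psi^n_x(\calX),
\qquad \gamma(\xi_j\otimes\cdot\,)=\pm\Gr^Wv .
\]
Under the hypothesis of (1), the composite $\rho\circ\gamma$ is nonzero.

In the situation of (2), $v$ is nonzero on the top line, so it maps the irreducible $\TT(\calY)$ isomorphically onto $\TT(\calX)$. In the limit, this isomorphism commutes with $N$ and matches the top lines. Thus the two models have the same integer $k$, and $\Gr^Wv$ matches the top lines as well. By Lemma~\ref{lem:source}, these lines lie in summands $\mt(Z_\calY)(-k)$ and $\mt(Z_\calX)(-k)$. The component of $\gamma$ between these summands is therefore nonzero.
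\end{proof}

If $x$ lies over a point $s\in S$, we use the smooth model of $\calX$. Then $\Psi^n_x(\calX)=\mh^n(X_s)$, the source is $X_s$, and the projection onto $\mt(X_s)$ satisfies the hypothesis of (1). So there is a nonzero morphism
\begin{equation}\label{eq:interior}
\Theta\otimes\Psi^i_x(\calY)\longrightarrow\mt(X_s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:motive}]
In both parts we first construct $\calZ_1\to S'$ from the point $q$. We then choose the curve $(C,0)$ of Section~\ref{sec:boundary} to lie over a point $p'\in\overline{S'}$ above $p$, with enough ramification that $\calZ_1$ also has a semistable model there.

(1) Take $\calZ_1$ and $\calZ_2$ from Proposition~\ref{prop:boundary}. Fix $b_1\in B'$, and let $\rho\colon\Psi^n(\calX_{b_1})\to M$ be the morphism given by that proposition. We prove the following more precise statement.
\begin{quote}
$(*)$ If a Tannakian subcategory $\calC$ contains $M$ and all the motives $\Psi_x(\calZ_1)$ and $\Psi_y(\calZ_2)$, for $x\in\overline{S'}$ and $y\in\overline{B'}$, then it contains every $\mt(X_{s,b})$.
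\end{quote}
The category $\calC_{n-1}$ satisfies this hypothesis, so $(*)$ implies (1).

Apply Proposition~\ref{prop:constant} to $\calX_{b_1}$ and $\calZ_1$. At $p'$ we obtain a nonzero morphism $\Theta\to\Psi_{p'}(\calZ_1)^\vee\otimes M$. Since $\Theta$ is simple, $\Theta\in\calC$. Since $\mt(X_{s,b_1})$ is simple, \eqref{eq:interior} gives $\mt(X_{s,b_1})\in\calC$ for every $s\in S$.

Now fix $s$, and apply Proposition~\ref{prop:constant} over $B$ to $\calX|_{\{s\}\times B}$ and $\calZ_2$. Let $\Theta'$ be the resulting simple motive. The morphism \eqref{eq:interior} at $b_1$ shows that $\Theta'\in\calC$. The same morphism at a point over any $b\in B$ then shows that $\mt(X_{s,b})\in\calC$.

(2) Let $\calZ_1\to S'$ be the family of sources at $q$ given by Proposition~\ref{prop:source}. It has relative dimension $n-k(q)$, and $\TT(\calZ_1)\simeq\VV_1\simeq\TT(\calX_b)$ for every $b$. Fix a source $Z_0$ of $\calZ_1$ at $p'$. Let $Z_1$ be a source of $\calZ_1$ at a point over $s$, and let $Z_2$ be a source of $\calX_b$ at $p'$. Only finitely many points of $B$ lie outside the image of $B'$. We may therefore choose one curve $C$ which serves for all $b$, so that $Z_0$ is independent of $b$.

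Apply Proposition~\ref{prop:constant}(2) to $\calX_b$ and $\calZ_1$, at $p'$ and at the point over $s$. It gives the stated dimensions, together with nonzero morphisms
\[
\Theta\otimes\mt(Z_0)\longrightarrow\mt(Z_2),\qquad
\Theta\otimes\mt(Z_1)\longrightarrow\mt(X_{s,b}).
\]
The first makes $\Theta$ a direct summand of $\mt(Z_2)\otimes\mt(Z_0)^\vee$. The second makes $\mt(X_{s,b})$ a direct summand of $\Theta\otimes\mt(Z_1)$.
\end{proof}

\section{Calabi--Yau threefolds}\label{sec:three}
\begin{proof}[Proof of Corollary~\ref{cor:threefolds}]
By local Torelli and non-isotriviality, the top line of $\VV_2$ is not flat. Hence $\VV_2$ has at least two Hodge types.

We claim that Case~2 of Proposition~\ref{prop:boundary} does not occur. If $k(p)=0$, then $F^3\Gr^W_{3+r}\Hlim^3=0$ for $r\geq1$. By Hodge symmetry, these graded pieces vanish for $r\geq2$ and have pure type $(2,2)$ for $r=1$. By \eqref{eq:limit}, a nonzero contribution of $A\otimes\VV_2$ to them would have at least two Hodge types. This proves the claim.

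In Case~1, the fibers of $\calZ_2$ are birationally Calabi--Yau of dimension at most two. In Case~3, they have dimension at most one. They are not points, since $\VV_2$ has two Hodge types. In both cases $M$ is abelian. The same discussion applies to $\calZ_1$.

By Lemma~\ref{lem:mmp}(2), every stratum of a semistable model of $\calZ_1$ or $\calZ_2$ is a point, a curve, a birationally ruled surface, or a surface birational to a K3 or abelian surface. All of these have abelian motives. So $(*)$ applies to the category of abelian motives, and $\mt(X_{s,b})$ is abelian. Hodge classes on abelian motives are motivated, and hence absolute Hodge \cite[Th\'eor\`eme~0.6.2 and \S2.5]{And96a}.

Finally, suppose that $k(p),k(q)\geq1$. The varieties $Z_0,Z_1,Z_2$ of Theorem~\ref{thm:motive}(2) then have dimension at most two. Descend them, together with $X_{s,b}$ and the morphisms of motives, to a finitely generated field. The Mumford--Tate conjecture holds for elliptic curves \cite{Ser68} and for K3 surfaces \cite{And96b}. Passing to Kummer surfaces where necessary, we see that it holds for each $\mt(Z_j)$. By \cite{Com19}, if it holds for two abelian motives, it holds for their direct sum. It also passes to tensor constructions and direct summands. Therefore it holds for $\mt(X_{s,b})$.
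\end{proof}

The two standard nonrigid families illustrate the two parts of Definition~\ref{defn:degenerates}.

\begin{ex}[Borcea--Voisin threefolds]\label{ex:BV}
Let $E_s$ be a family of elliptic curves with a cusp at $p$. Let $K_b$ be a family of double planes branched along smooth sextics, with covering involution $\iota$. Blowing up the singular curves of $(E_s\times K_b)/(-1,\iota)$ gives a family of Calabi--Yau threefolds \cite{Bor97,Voi93}. The top form is the product of those of $E_s$ and $K_b$, so $k(p)=1$. If the $K_b$ have a degeneration of type III at $q$, then $k(q)=2$. Theorem~\ref{thm:motive}(2) produces an elliptic curve, a surface and a point, in agreement with the construction.
\end{ex}

\begin{ex}[Viehweg--Zuo quintics]
Consider the quintics
\[
F_s(x_0,x_1)+G_b(y_0,y_1,y_2)=0
\]
of \cite{VZ05,VZ06}, where $F_s$ and $G_b$ move in general pencils. When $F_s$ acquires a double root, the fiber has a single singular point, with local equation $x^2+G_b(y)=0$. When $G_b$ acquires a node, the local equation is $y_1^2+y_2^2+F_s(x)=0$. The sums of the weights are $\frac12+\frac35$ and $1+\frac25$. Both exceed $1$, so both singularities are canonical. The total spaces are smooth, and \cite[Proposition~2.4]{SYZ} shows that $\VV_0$ has vanishing cycles. Hence Definition~\ref{defn:degenerates}(2) holds in both directions.
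\end{ex}

\section{Relation to Y. Zhang's rigidity criterion}\label{sec:zhang}
In our terms, Zhang's criterion \cite{Zha04} says that a family is rigid if one of its sources is a point. Proposition~\ref{prop:source} shows more generally that every deformation of the family is detected by the periods of a source.

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
By local Torelli, the period map $b\mapsto\ell_b$ of the top line of $\VV_2$ is an immersion at some point, and hence at a general point. Let $\calZ\to B'$ be the family of sources in Proposition~\ref{prop:source}, of relative dimension $m=n-k(p)$. The isomorphism $\VV_2\simeq\TT(\calZ)$ matches the top lines. By Griffiths transversality,
\[
\dim B\leq\operatorname{rank}\TT(\calZ)^{m-1,1}.
\]
This rank is $0$ if $m=0$, and at most $1$ if $m=1$.

Let $m=2$. For very general $b$, every divisor class on $Z_b$ stays of type $(1,1)$ on nearby fibers. It is then orthogonal to all nearby top lines, and so to $\TT(\calZ)_b$ by Lemma~\ref{lem:top}. Hence
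\[
\operatorname{rank}\TT(\calZ)^{1,1}\leq h^{1,1}(Z_b)-\operatorname{rank}\mathrm{NS}(Z_b).
\]
The right-hand side is a birational invariant. It is at most $19$ for a projective K3 surface and at most $3$ for an abelian surface.

For sharpness when $n=3$, use Example~\ref{ex:BV}. Smooth plane sextics have $19$ moduli, so letting $K_b$ vary in all of them gives $k(p)=1$ and $\dim B=19$. Exchanging the roles of the two bases, with a type III degeneration of the K3 surfaces at $p$, gives $k(p)=2$ and $\dim B=1$.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[And96a]{And96a}
Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[And96b]{And96b}
Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996), 205--248.

\bibitem[Ara06]{Ara06}
D.~Arapura, \emph{Motivation for Hodge cycles}, Adv. Math. \textbf{207} (2006), 762--781.

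\bibitem[BFMT25]{BFMT}
B.~Bakker, S.~Filipazzi, M.~Mauri, and J.~Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture}, arXiv:2508.19215.

\bibitem[Bor97]{Bor97}
C.~Borcea, \emph{K3 surfaces with involution and mirror pairs of Calabi--Yau manifolds}, Mirror symmetry II, AMS/IP Stud. Adv. Math., vol.~1, 1997, pp.~717--743.

\bibitem[CHSZ24]{CHSZ}
K.~Chen, T.~Hu, R.~Sun, and K.~Zuo, \emph{On the distribution of non-rigid families in the moduli spaces}, arXiv:2408.11604.

\bibitem[Com19]{Com19}
J.~Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. \textbf{6} (2019), 650--677.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Del87]{Del87}
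P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math., vol.~67, 1987, pp.~1--19.

\bibitem[Fal83]{Fal83}
G.~Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent. Math. \textbf{73} (1983), 337--347.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A \textbf{87} (2011), 25--30.

\bibitem[HSYZ]{HSYZ}
T.~Hu, M.~Shi, C.~Yu, and K.~Zuo, \emph{Weil--Petersson totally geodesic loci in moduli spaces of Calabi--Yau manifolds}, arXiv:2612.43769.

\bibitem[HX13]{HX13}
C.~D. Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math., vol.~339, Springer, 1973.

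\bibitem[KLSV18]{KLSV18}
J.~Koll\'ar, R.~Laza, G.~Sacc\`a, and C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier \textbf{68} (2018), 2837--2882.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol.~200, 2013.

\bibitem[Moo17]{Moo17}
B.~Moonen, \emph{On the Tate and Mumford--Tate conjectures in codimension 1 for varieties with $h^{2,0}=1$}, Duke Math. J. \textbf{166} (2017), 739--799.

\bibitem[PS08]{PS08}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Sai03]{Sai03}
T.~Saito, \emph{Weight spectral sequences and independence of $\ell$}, J. Inst. Math. Jussieu \textbf{2} (2003), 583--634.

\bibitem[Ser68]{Ser68}
J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[SYZ26]{SYZ}
R.~Sun, C.~Yu, and K.~Zuo, \emph{Rigidity criterion for certain Calabi--Yau families}, arXiv:2601.17894.

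\bibitem[SZ91]{SZ91}
M.-H. Saito and S.~Zucker, \emph{Classification of nonrigid families of K3 surfaces and a finiteness theorem of Arakelov type}, Math. Ann. \textbf{289} (1991), 1--31.

\bibitem[Voi93]{Voi93}
C.~Voisin, \emph{Miroirs et involutions sur les surfaces K3}, Ast\'erisque \textbf{218} (1993), 273--323.

\bibitem[VZ05]{VZ05}
E.~Viehweg and K.~Zuo, \emph{Complex multiplication, Griffiths--Yukawa couplings, and rigidity for families of hypersurfaces}, J. Algebraic Geom. \textbf{14} (2005), 481--528.

\bibitem[VZ06]{VZ06}
E.~Viehweg and K.~Zuo, \emph{Geometry and arithmetic of non-rigid families of Calabi--Yau 3-folds; questions and examples}, Mirror symmetry V, AMS/IP Stud. Adv. Math., vol.~38, 2006, pp.~351--360.

\bibitem[Wan97]{Wan97}
C.-L. Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. \textbf{4} (1997), 157--171.

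\bibitem[Zha04]{Zha04}
Y.~Zhang, \emph{Rigidity for families of polarized Calabi--Yau varieties}, J. Differential Geom. \textbf{68} (2004), 185--222.

\bibitem[Zuo22]{Zuo22}
K.~Zuo, \emph{Hodge theory and Higgs bundle on moduli spaces of smooth varieties with semi-ample canonical line bundles, negativity and hyperbolicity}, arXiv:2201.08015.

\end{thebibliography}
\end{document}
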